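# Stationary scattering for repulsive Hamiltonians with anisotropic and long-range potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct generalized Fourier transforms and a unitary scattering matrix, and classify the generalized eigenfunctions of minimal growth, for potentials asymptotic to $-\frac12a(\omega)|x|^\alpha$, $0\le\alpha\le2$. The coefficient $a$ need only be measurable, bounded, and bounded away from zero. Growing long-range perturbations are allowed, and no angular regularity is assumed. The asymptotics are described by a unitary evolution on the sphere. Under a Dini condition on two angular derivatives, this evolution can be replaced by a scalar phase. For each angular Hölder class we determine the critical growth exponent for scalar asymptotics.

## 1. Introduction

### 1.1. Previous results

Itakura [It3] developed stationary scattering theory for $-\frac12\Delta-\frac12|x|^\alpha+q$. He assumes $0<\alpha<2$, $q\in C^1$, and $|\partial^kq|\le Cf^{-1-k-\rho}$ for $k=0,1$, where $f\asymp\langle x\rangle^{1-\alpha/2}$ and $\rho>0$. Thus the leading term is radial and $q=O(|x|^{\alpha/2-1-\varepsilon})$. To my knowledge, this is the best result for repulsive Hamiltonians that includes the classification of minimal generalized eigenfunctions.

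Time-dependent asymptotic completeness for short-range perturbations is proved in [BCHM] for $0<\alpha\le2$ and for certain anisotropic quadratic potentials. Rellich's theorem and the limiting absorption principle are known for various other classes [BA, JR, It1, It2].

For $\alpha=0$ the strongest stationary result is due to Ito and Skibsted [IS2], extending [Is, GY, IS1]. It assumes $\partial^\gamma V=O(|x|^{-\sigma-|\gamma|})$ for $|\gamma|\le2$ and some $\sigma>0$, and allows an additional short-range term. Integral decay conditions appear in the time-dependent theory [DG] and in the limiting absorption principle [La]. Smooth potentials of order zero are treated, under further hypotheses, in [ACH, HMV].

### 1.2. Setting

Let $d\ge2$, $0\le\alpha\le2$, $\beta=1+\alpha/2$, $x=r\omega$, $\mathbb S=\mathbb S^{d-1}$ and $\mathfrak h=L^2(\mathbb S)$. Inner products are antilinear in the first argument. A *Dini function* is a positive, nonincreasing, integrable function on a half-line. A bounded function $h$ is dominated by a Dini function if and only if $\sum_j2^j\sup_{[2^j,2^{j+1}]}|h|<\infty$.

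**Hypothesis (H).** $H=-\frac12\Delta+V+q$ with real $V,q\in L^\infty_{\rm loc}(\mathbb R^d)$. The map $r\mapsto V(r\,\cdot)$ is $C^1$ from $[1,\infty)$ to $L^\infty(\mathbb S)$, and for some Dini function $\mu_0$,
$$|\partial_r(r^{-\alpha}V)|+r^{-\alpha/2}|q|\le\mu_0(r),\qquad r\ge1 .$$

By the Faris–Lavine theorem [RS], $H$ is essentially self-adjoint on $C_c^\infty$. Put
$$n_*(\lambda)=\operatorname*{ess\,inf}_\omega\ \lim_{r\to\infty}2r^{-\alpha}(\lambda-V(r\omega)),\qquad \mathcal J=\{\lambda\in\mathbb R:n_*(\lambda)>0\}.$$
We assume $\mathcal J\neq\emptyset$. Then $\mathcal J=\mathbb R$ if $\alpha>0$, and $\mathcal J$ is an open half-line if $\alpha=0$.

Let $1_0$ and $1_j$ be the indicators of $\{r<1\}$ and $\{2^{j-1}\le r<2^j\}$, and let $\ell_j=2^{j(2-\alpha)/4}$. Define
$$\|\psi\|_{\mathcal B}=\sum_j\ell_j\|1_j\psi\|,\qquad \|u\|_{\mathcal B^*}=\sup_j\ell_j^{-1}\|1_ju\|.$$
The subspace $\mathcal B_0^*$ is defined by $\ell_j^{-1}\|1_ju\|\to0$, and $\equiv$ denotes equality modulo $\mathcal B_0^*$. For $\alpha<2$ these are the spaces of [It3]. Let
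$$\mathcal E_\lambda=\{\phi\in\mathcal B^*:(H-\lambda)\phi=0\}.$$

The operator
$$\mathsf P_\lambda(r)=2(\lambda-V(r\,\cdot))+r^{-2}\Delta_{\mathbb S}$$
is self-adjoint on $\mathfrak h$ and bounded above. Its positive part is bounded and norm continuous in $r$. Hence
$$\partial_rU^\pm=\pm i\sqrt{(\mathsf P_\lambda(r))_+}\;U^\pm,\qquad U^\pm|_{r=1}=1$$
defines unitary operators. For $\lambda\in\mathcal J$ and $\xi\in\mathfrak h$, our outgoing and incoming waves are
$$(\Phi^\pm_\lambda\xi)(r\,\cdot)=(2\pi)^{-1/2}\,r^{-(d-1)/2}\max\big(\mathsf P_\lambda(r),\tfrac14n_*(\lambda)r^\alpha\big)^{-1/4}\,U^\pm\xi$$
for $r\ge1$, extended by zero.

### 1.3. Results

**Theorem A.** *Assume (H), and let $\lambda\in\mathcal J$.*

1. *For $\psi\in\mathcal B$, the weak-$*$ limits $\mathsf R^\pm(\lambda)\psi=\lim_{\epsilon\downarrow0}(H-\lambda\mp i\epsilon)^{-1}\psi$ exist in $\mathcal B^*$. A solution of $(H-\lambda)\phi=0$ belongs to $\mathcal E_\lambda$ if $\liminf_j\ell_j^{-1}\|1_j\phi\|<\infty$, and vanishes if this lower limit is zero.*

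2. *There are unique bounded operators $F^\pm(\lambda):\mathcal B\to\mathfrak h$ with*
$$\mathsf R^\pm(\lambda)\psi\equiv\pm2\pi i\,\Phi_\lambda^\pm F^\pm(\lambda)\psi .$$
*They are surjective, and $F^\pm(\lambda)^*F^\pm(\lambda)=\frac1{2\pi i}(\mathsf R^+(\lambda)-\mathsf R^-(\lambda))$.*

3. *Given any one of $\phi\in\mathcal E_\lambda$, $\xi_+\in\mathfrak h$, $\xi_-\in\mathfrak h$, the other two exist uniquely such that*
$$\phi\equiv\Phi_\lambda^+\xi_++\Phi_\lambda^-\xi_- .$$
*One has $\phi=F^\pm(\lambda)^*\xi_\pm$, and $F^\pm(\lambda)^*:\mathfrak h\to\mathcal E_\lambda$ are Banach space isomorphisms. The scattering matrix $\mathsf S(\lambda):\xi_-\mapsto\xi_+$ is unitary, and $F^+(\lambda)=\mathsf S(\lambda)F^-(\lambda)$.*

4. *The maps $\psi\mapsto F^\pm(\cdot)\psi$ induce unitary operators $1_{\mathcal J}(H)L^2(\mathbb R^d)\to L^2(\mathcal J;\mathfrak h)$ that transform $H$ into multiplication by $\lambda$.*

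Call a real $S\in C^2(\{r\ge r_1\})$ an *admissible phase* at $\lambda$ if $\partial_rS>0$ and, for some Dini function $\nu_0$,
$$|\nabla_x(r^{-\alpha/2}\partial_rS)|+r^{-2-\alpha/2}|\nabla_\omega^2S|+r^{-\alpha/2}\big|\tfrac12|\nabla_xS|^2+V-\lambda\big|\le\nu_0(r).$$
A family $S_\lambda$ is *continuous* if $r_1,\nu_0$ can be chosen locally uniformly in $\lambda$ and $\lambda\mapsto S_\lambda$ is continuous in $C^2_{\rm loc}$. With $k=\sqrt{n_*(\lambda)}$, put
$$\Phi_S^\pm\xi=(2\pi k)^{-1/2}r^{-(d-1)/2-\alpha/4}e^{\pm iS}\xi(\omega),$$
smoothly cut off to large $r$.

**Theorem B.** *Assume (H).*

1. *If $S$ is admissible at $\lambda\in\mathcal J$, there are unitary operators $\Omega^\pm$ on $\mathfrak h$ with $\Phi_\lambda^\pm\xi\equiv\Phi_S^\pm\Omega^\pm\xi$.*

2. *For a continuous family of admissible phases, all of Theorem A holds with $\Phi^\pm_{S_\lambda}$ in place of $\Phi^\pm_\lambda$. The resulting $F^\pm(\lambda)$ and $\mathsf S(\lambda)$ are strongly continuous in $\lambda$.*

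3. *Such a family exists if $V(r\,\cdot)\in C^2(\mathbb S)$ and $|\nabla_\omega^2V|\le r^{1+\alpha}\mu_0(r)$.*

For the third theorem, let $0\le\kappa\le2$. Consider real, locally bounded $p$, of class $C^1$ on $\{r\ge1\}$, with
$$\|p(r\,\cdot)\|_{C^\kappa(\mathbb S)}+r\|\partial_rp(r\,\cdot)\|_\infty\le Cr^\gamma,\qquad r\ge1. \tag{1.1}$$
Put
$$\gamma_\kappa=\frac\alpha2-1+\frac{\kappa(2+\alpha)}4 .$$
Thus $\gamma_0=\frac\alpha2-1$, $\gamma_1=\frac{3\alpha}4-\frac12$ and $\gamma_2=\alpha$.

**Theorem C.** *Let $0<\alpha\le2$ and $H=-\frac12\Delta-\frac12r^\alpha+p$.*

1. *If (1.1) holds with $\gamma<\gamma_\kappa$, the potential can be split so that (H) and the hypothesis of Theorem B(3) hold.*

2. *There is a smooth $p$, satisfying (1.1) for every $\kappa$ and every $\gamma>\gamma_\kappa$, for which (H) holds but scalar asymptotics fail. Precisely, for every $\lambda$ there is $\psi\in\mathcal B$ such that $\mathsf R^+(\lambda)\psi\not\equiv\Phi_S^+\xi$ for all real measurable $S$ and all $\xi\in\mathfrak h$.*

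### 1.4. What is new

For $V=-\frac12r^\alpha$, the phase $\int^r(t^\alpha+2\lambda)^{1/2}dt$ is admissible. Theorem B therefore recovers the scattering theory of [It3], up to normalization. It also covers $\alpha=2$, needs no derivative of $q$, and requires only Dini decay. The main advances go further.

* Theorem A(2)–(4) allows non-radial terms **of the same order as the repulsive potential**, with no angular regularity. An example is $V=-\frac12a(\omega)r^\alpha$ with $a,1/a\in L^\infty(\mathbb S)$ and $a>0$. This appears to be new even for $\alpha=0$.
* Theorem B gives scalar asymptotics for non-radial perturbations as large as $r^\alpha(\log r)^{-1-\varepsilon}$, in place of $r^{\alpha/2-1-\varepsilon}$. For $\alpha=0$ and locally bounded potentials, it weakens the hypotheses of the stationary theory in [IS2]: Dini decay suffices, and no second radial or mixed derivatives are needed.
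* Theorem C identifies the critical exponent in every angular Hölder class.

All asymptotics here are modulo $\mathcal B^*_0$, as in [IS2], rather than sphere by sphere. Continuity of $\mathsf S(\lambda)$ is claimed only in Theorem B. Theorem C makes no assertion at $\gamma=\gamma_\kappa$.

Section 2 adapts Kato's energy method [Ka1]. Sections 3 and 4 use the idea of smooth perturbations [Ka2], with the radius as time. Eikonal coordinates were used in [ACH, IS2]. Here a Friedrichs commutator argument in those coordinates replaces the strong radiation bounds of [IS2]. The smoothing in Theorem C(1) follows the idea of [Hö, Lemma 30.1.1], and the counterexample is inspired by Yafaev's additional scattering channels [Ya].

## 2. Reduction and energy estimates

Put $s=r^\beta/\beta$, and let a prime denote $\partial_s$. Give $\mathbb S$ the metric of the sphere of radius $\beta$, keeping its measure. Write $\nabla$ for the gradient in this metric and $\Lambda=-\beta^{-2}\Delta_{\mathbb S}$. Substitute
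$$u=r^{-(d-1)/2-\alpha/4}w,\qquad \psi=-\tfrac12r^{-(d-1)/2+3\alpha/4}g .$$
For $r>1$, the equation $(H-\lambda-i\epsilon)u=\psi$ becomes
$$w''+(P+i\epsilon\rho)w=Ww+g, \tag{2.1}$$
where
$$P=n-s^{-2}\Lambda=r^{-\alpha}\mathsf P_\lambda,\quad \rho=2r^{-\alpha},\quad n=\rho(\lambda-V),\quad W=\rho q+c_{d,\alpha}s^{-2}.$$
We have $\bar u\psi\,dx=-\frac12\bar wg\,ds\,d\omega$ and $|u|^2dx=\frac12\rho|w|^2ds\,d\omega$. Since $\alpha\le2$, also $\rho\ge c/s$.

The spaces $\mathcal B,\mathcal B^*,\mathcal B_0^*$ become the usual Agmon–Hörmander spaces $B,B^*,B_0^*$ of $\mathfrak h$-valued functions of $s$. Their norms have weights $2^{\pm j/2}$ on $|s|\sim2^j$. We also write $\equiv$ modulo $B_0^*$.

Fix a real $\theta\in C_c^\infty(1,4)$, positive on $[\frac32,3]$, with $\int\theta^2=1$, and put
$$\operatorname{Av}_Rh=R^{-1}\int\theta(s/R)^2h(s)\,ds .$$
Then $\limsup_{R\to\infty}(\operatorname{Av}_R\|y\|^2)^{1/2}$ is an equivalent norm on $B^*/B_0^*$.

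We work on a compact interval $I\subset\mathcal J$ so short that some constant $c_0$ satisfies $n_*/4\le c_0<n_*/3$ on $I$. There are $M,T_0$ and a Dini function $\mu$ such that
$$3c_0\le n\le M-1,\qquad |n'|+|\rho'|+|W|+s^{-2}\le\mu(s)$$
for $s\ge T_0$ and $\lambda\in I$. Constants below are uniform in $\lambda\in I$ and $0\le\epsilon\le1$, and $T_0$ is enlarged when needed.

Note that $s\mu(s)\to0$. Multiplication by $\mu1_{s\ge T}$ maps $B^*$ to $B$, with norm tending to zero as $T\to\infty$. Integration by parts gives, for $h\ge0$,
$$\int_T^\infty\mu h\le\Big(T\mu(T)+\int_T^\infty\mu\Big)\sup_{R>T}\frac1R\int_T^Rh. \tag{2.2}$$

Let $G=s^{-3/2}\Lambda^{1/2}$. The basic identity is
$$P'=2G^2+n'. \tag{2.3}$$
Solutions of (2.1) with $g\in L^2_{\rm loc}$ belong to $H^2_{\rm loc}$. For such a solution put
$$e=\|w\|^2+\|w'\|^2+s^{-2}\|\nabla w\|^2,\qquad E=\|w'\|^2+\langle w,Pw\rangle .$$
Pairing (2.1) with $\varphi^2w$, for real $\varphi\in C_c^1$, gives
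$$\int\varphi^2e\le C\int(\varphi^2+\varphi'^2)\|w\|^2+C\int\varphi^2\|w\|\|g\|. \tag{2.4}$$
Finally, let $\mathcal X_\lambda=\{u\in\mathcal B^*:(H-\lambda)u\in\mathcal B\}$, with the graph norm.

**Lemma 1.**

(a) *For $T\ge T_0$,*
$$\sup_{R>T}\frac1R\int_T^Re\le C\Big(\liminf_{s\to\infty}e+\max(-E(T),0)+\int_T^\infty(\|w'\|\|g\|+\epsilon\rho e)\Big).$$

(b) *If $u\in\mathcal X_\lambda$, then $\|e^{1/2}\|_{B^*}+\|Gw\|_{L^2}\le C\|u\|_{\mathcal X_\lambda}$.*

(c) *If $\epsilon>0$, $\psi\in\mathcal B$ and $u=(H-\lambda-i\epsilon)^{-1}\psi$, then $\int^\infty e\,ds/s<\infty$. Moreover, for a fixed $R_0$,*
$$\|u\|_{\mathcal B^*}+\|e^{1/2}\|_{B^*}\le C\big(\|\psi\|_{\mathcal B}+\|u\|_{L^2(|x|<R_0)}\big).$$

*Proof.* (a) By (2.1) and (2.3),
$$E'=2\|Gw\|^2+\mathcal R,\qquad|\mathcal R|\le C(\mu+\epsilon\rho)e+2\|w'\|\|g\|. \tag{2.5}$$
Consequently $(sE)'\ge ce-s|\mathcal R|$. Integrate this on $[T,R]$, and integrate (2.5) on $[R,R_1]$. This gives
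$$\frac cR\int_T^Re\le E(R_1)+\max(-E(T),0)+\int_T^{R_1}|\mathcal R| .$$
Take the supremum over $R\le R_1$. The term $\int\mu e$ is absorbed by (2.2), applied to $e1_{[T,R_1]}$. Now use $E\le Ce$ and let $R_1\to\infty$ along a suitable sequence.

(b) The first bound follows from (2.4), and the second by integrating (2.5).

(c) Here $u\in L^2\subset\mathcal B^*$ and $\epsilon\|u\|^2\le\|\psi\|_{\mathcal B}\|u\|_{\mathcal B^*}$. Use (2.4) with $\varphi$ equal to $\rho^{1/2}$ times a cutoff, and then with dyadic cutoffs. We obtain
$$\epsilon\int_{T_0}^\infty\rho e\le C\|\psi\|_{\mathcal B}\|u\|_{\mathcal B^*},\qquad \|e^{1/2}\|_{B^*}\le C(\|u\|_{\mathcal B^*}+\|\psi\|_{\mathcal B}).$$
In particular $\int^\infty e\,ds/s<\infty$ and $\liminf e=0$. Choose $T\in[T_0,T_0+1]$ with $e(T)\le\int_{T_0}^{T_0+1}e$. Then (a) and (2.4) give
$$\|u\|_{\mathcal B^*}^2\le C\big(\|u\|^2_{L^2(|x|<R_0)}+\|\psi\|_{\mathcal B}^2+\|\psi\|_{\mathcal B}\|u\|_{\mathcal B^*}\big),$$
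which proves the claim. ∎

**Lemma 2.** *The second assertion of Theorem A(1) holds.*

*Proof.* If the lower limit is finite, (2.4) gives $\liminf e<\infty$. Lemma 1(a) then gives $\phi\in\mathcal B^*$.

Suppose the lower limit is zero, so that $\liminf e=0$. Put $y=s^mw$ and
$$E_m=\|y'\|^2+\langle y,Py\rangle+\big(m(m+1)s^{-2}-\sqrt{c_0}\,s^{-1}\big)\|y\|^2 .$$
Direct calculation gives
$$(s^2E_m)'=(4m+2)s\|y'\|^2+\langle y,(2sn+s^2n'-\sqrt{c_0})y\rangle+2s\operatorname{Re}\langle y',(sW-\sqrt{c_0})y\rangle .$$
Since $s\mu\to0$ and $n\ge3c_0$, this is nonnegative for $s\ge T_0$ and all $m\ge0$.

Suppose $w(s_1)\ne0$ for some $s_1>T_0$. For a large fixed $m$ we have $E_m(s_1)>0$. Hence for all $s\ge s_1$,
$$0<s^{-2m}E_m=E+ms^{-1}(\|w\|^2)'+\big(m(2m+1)s^{-2}-\sqrt{c_0}\,s^{-1}\big)\|w\|^2 .$$
As $\liminf\|w\|=0$, there are arbitrarily large $T$ with $(\|w\|^2)'(T)\le0$. At a large such $T$ we get $E(T)>0$, and Lemma 1(a) gives $w=0$ on $[T,\infty)$.

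Thus in every case $\phi$ has compact support. Unique continuation for locally bounded potentials [Hö, §17.2] gives $\phi=0$. ∎

## 3. Two smoothness estimates

Put $Q_\zeta=(\zeta-P)^{-1}$ and $Q=Q_M$, so that $0<Q\le1$. Below, $\zeta$ is non-real and lies in a bounded set. Since $sG^2=n-P$, we have $\|GQ^{1/2}\|\le s^{-1/2}$ and $\|P'Q\|\le C/s$. Also $Q_\zeta'=Q_\zeta P'Q_\zeta$. Hence
$$\|Q^{-1}Q_\zeta\|\le C|\operatorname{Im}\zeta|^{-1},\qquad\|Q^{-1}Q_\zeta'\|\le Cs^{-1}|\operatorname{Im}\zeta|^{-2}. \tag{3.1}$$

For $\varphi\in C_c^\infty(\mathbb R)$, the Helffer–Sjöstrand formula (see [DG]) gives $\varphi(P)=\int Q_\zeta\,d\mathfrak m(\zeta)$. Here $\mathfrak m$ has compact support and $\int|\operatorname{Im}\zeta|^{-N}d|\mathfrak m|<\infty$ for all $N$. Thus $\|Q^{-1}\varphi(P)'\|\le C/s$, and by (2.3),
$$|\langle x,\varphi(P)'y\rangle|\le C\mu\|x\|\|y\|+2\int\|GQ_{\bar\zeta}x\|\,\|GQ_\zeta y\|\,d|\mathfrak m|. \tag{3.2}$$

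Fix $\chi\in C_c^\infty((c_0,\infty);[0,1])$ with $\chi=1$ on $[2c_0,M]$. Since $sG^2\ge3c_0-P$,
$$\|Gx\|\ge cs^{-1/2}\|Q^{-1/2}x\|\qquad\text{for }x\in\operatorname{Ran}(1-\chi(P))\cap H^1(\mathbb S). \tag{3.3}$$

We cannot commute $G$ with $Q_\zeta$, because $n$ has no angular regularity. Instead we use the equations to replace functions of $P$ by functions of $D=-i\partial_s$, which commute with $\Lambda$. Whenever we use the Fourier transform in $s$, we first cut $w$ off smoothly to $s>T_0$.

**Lemma 3.** *For $u\in\mathcal X_\lambda$,*
$$\|GQ_\zeta w\|_{L^2}+\|GQ_\zeta w'\|_{L^2}\le C|\operatorname{Im}\zeta|^{-4}\|u\|_{\mathcal X_\lambda}.$$
*Moreover $(1-\chi(P))w\equiv0$.*

*Proof.* After the cutoff, $w''+Pw=\tilde g\in B$. The tempered functions $X_\pm=GQ_\zeta(w'\pm i\sqrt\zeta\,w)$ satisfy
$$X_\pm'\mp i\sqrt\zeta\,X_\pm=Gw+GQ_\zeta\tilde g+(GQ_\zeta)'(w'\pm i\sqrt\zeta\,w).$$
By (3.1), $\|(GQ_\zeta)'\|\le Cs^{-3/2}|\operatorname{Im}\zeta|^{-2}$. By Lemma 1(b), the right side therefore has $L^2$ norm at most $C|\operatorname{Im}\zeta|^{-2}\|u\|_{\mathcal X_\lambda}$.

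Take the Fourier transform in $s$ and use $|\sqrt\zeta|\ge|\operatorname{Im}\sqrt\zeta|\ge c|\operatorname{Im}\zeta|$. The sum and difference of $X_\pm$ then give the stated estimate.

Integrating it against $|\mathfrak m|$ gives $G\chi(P)w\in L^2$. Hence $G(1-\chi(P))w\in L^2$. By (3.3), $s^{-1/2}(1-\chi(P))w\in L^2$, which implies the last claim. ∎

In the variable $s$ we have $(U^\pm)'=\pm iKU^\pm$, where $K=\sqrt{P_+}$. Put $\eta=U^\pm\xi$ for $s\ge T_0$, and $\eta=0$ otherwise.

**Lemma 4.**

(a) *Let $y=Q\eta$, or $y=\varphi(P)\eta$ with $\varphi\in C_c^\infty$. For $f(\sigma)=\int e^{it\sigma}\hat f(t)\,dt$ in $C_c^\infty$ and $s\ge T_0$,*
$$\big\|Q^{-1}\big(f(D)y-f(\pm K)y\big)(s)\big\|\le Cs^{-1/4}\|\xi\|\int\langle t\rangle^3|\hat f(t)|\,dt.$$

(b) *For some $N$, $\|GQ_\zeta\eta\|_{L^2}\le C|\operatorname{Im}\zeta|^{-N}\|\xi\|$.*

(c) *$(1-\chi(P))\eta(s)\to0$ as $s\to\infty$.*

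*Proof.* (a) Write $K=h(Q)$ with $h$ compactly supported and Hölder continuous of order $\frac12$. Its mollification $h_\delta$ satisfies $\|h-h_\delta\|_\infty\le C\delta^{1/2}$ and $\int|t\hat h_\delta(t)|dt\le C\delta^{-3/2}$. Let $s\ge2T_0$ and $|t|\le s/2$. Since $\|Q'\|\le C/s$,
$$\|K(s+t)-K(s)\|\le C\big(\delta^{1/2}+\delta^{-3/2}|t|/s\big)\le C(|t|/s)^{1/4},$$
on choosing $\delta=(|t|/s)^{1/2}$. Duhamel's formula gives
$$\|\eta(s+t)-e^{\pm itK(s)}\eta(s)\|\le C|t|^{5/4}s^{-1/4}\|\xi\|.$$
Now $K(s)$ commutes with $P(s)$, and $\|Q^{-1}\varphi(P)'\|+\|Q^{-1}Q'\|\le C/s$. Also $\|Q(s)^{-1}Q(s+t)\|\le C(1+t^2/s^2)$ whenever $s,s+t\ge T_0$. It follows that
$$\big\|Q(s)^{-1}\big(y(s+t)-e^{\pm itK(s)}y(s)\big)\big\|\le C\langle t\rangle^3s^{-1/4}\|\xi\|.$$
If $|t|>s/2$ or $s\le2T_0$, the left side is at most $C\langle t\rangle^2\|\xi\|$, so the same inequality holds. Integrate against $\hat f$.

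(b) Since $K$ commutes with $Q$,
$$\langle\eta,Q\eta\rangle'=2\|GQ\eta\|^2+\langle Q\eta,n'Q\eta\rangle .$$
Thus $\|GQ\eta\|_{L^2}\le C\|\xi\|$. The convolution $f(D)$ commutes with $\Lambda$ and is bounded on weighted $L^2$ spaces. Hence (a) gives
$$\|Gf(\pm K)Q\eta\|_{L^2}\le C\|\xi\|\int\langle t\rangle^3|\hat f| .$$
The choice $f(\sigma)=\chi(\sigma^2)(M-\sigma^2)/(\zeta-\sigma^2)$ proves (b) for $\chi(P)\eta$.

Put $\eta_0=(1-\chi(P))\eta$. The choice $f(\sigma)=\chi(\sigma^2)$ gives $\|GQ\eta_0\|_{L^2}\le C\|\xi\|$. By (3.3),
$$\int_{T_0}^\infty\|Q^{1/2}\eta_0\|^2\,\frac{ds}s\le C\|\xi\|^2. \tag{3.4}$$
Since $\|GQ_\zeta\eta_0\|\le Cs^{-1/2}|\operatorname{Im}\zeta|^{-1}\|Q^{1/2}\eta_0\|$, (b) follows.

(c) We have $\|\eta_0\|^2=\|\xi\|^2-\langle\eta,(2\chi-\chi^2)(P)\eta\rangle$. By (3.2) and (b), this has an integrable derivative, and hence a limit.

By density we may assume $\eta(T_0)\in H^2(\mathbb S)$. The operator $K(s):\mathfrak h\to H^2(\mathbb S)$ is bounded and continuous in $s$, so $\eta$ is $C^1$ with values in $H^2(\mathbb S)$. Then $\langle\eta,P\eta\rangle'\ge-\mu\|\xi\|^2$, so $\|Q^{-1/2}\eta\|$ is bounded. Therefore $\|\eta_0\|^2\le C_\xi\|Q^{1/2}\eta_0\|$, and (3.4) forces the limit to be zero. ∎

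## 4. Proof of Theorem A

### 4.1. Asymptotic data

Put $b_1(x)=\chi(x)x^{1/4}$, $b_2(x)=\chi(x)x^{-1/4}$, and
$$Y^\pm\xi=(2\pi)^{-1/2}b_2(P)U^\pm\xi .$$
By Lemma 4(c), $Y^\pm\xi$ represents $\Phi_\lambda^\pm\xi$ modulo $B_0^*$, and $\liminf_{s\to\infty}\|Y^\pm\xi\|\ge c\|\xi\|$.

Choose $f_+\in C_c^\infty(\frac12\sqrt{c_0},\infty)$ equal to $1$ on $[\sqrt{c_0},\sqrt M]$, and put $f_-(\sigma)=f_+(-\sigma)$. Lemma 4(a) gives
$$f_\pm(D)(Y^+\xi_++Y^-\xi_-)\equiv Y^\pm\xi_\pm. \tag{4.1}$$
If $f'\in C_c^\infty$, then $f(D)$ is bounded on all polynomially weighted $L^2$ spaces, and hence on $B,B^*,B_0^*$ [Hö, §14.1]. Therefore
$$\|\xi_+\|+\|\xi_-\|\le C\|\Phi_\lambda^+\xi_++\Phi_\lambda^-\xi_-\|_{\mathcal B^*/\mathcal B_0^*}. \tag{4.2}$$

**Proposition 5.** *Every $u\in\mathcal X_\lambda$ has unique data $\xi_\pm(u)\in\mathfrak h$ with $u\equiv\Phi_\lambda^+\xi_+(u)+\Phi_\lambda^-\xi_-(u)$. For $u_1,u_2\in\mathcal X_\lambda$,*
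$$\langle u_1,(H-\lambda)u_2\rangle-\langle(H-\lambda)u_1,u_2\rangle=\frac{\langle\xi_+(u_1),\xi_+(u_2)\rangle-\langle\xi_-(u_1),\xi_-(u_2)\rangle}{2\pi i}. \tag{4.3}$$

*Proof.* Uniqueness follows from (4.2). Put
$$v_\pm=\sqrt{\pi/2}\,\big(b_1(P)w\mp ib_2(P)w'\big),\qquad\eta=U^\pm\xi .$$
Since $Kb_2(P)=b_1(P)$ and $Kb_1(P)=Pb_2(P)$, equation (2.1) gives
$$\langle\eta,v_\pm\rangle'=\sqrt{\pi/2}\,\big(\mp i\langle b_2(P)\eta,g\rangle+\mathcal R_\pm\big), \tag{4.4}$$
where
$$\mathcal R_\pm=\langle\eta,\ b_1(P)'w\mp ib_2(P)'w'\mp ib_2(P)Ww\rangle .$$
Let $\mathfrak n$ be the sum of the measures $|\mathfrak m|$ belonging to $b_1$ and $b_2$. Write $\|\cdot\|_R$ for the norm of $L^2((R,\infty);\mathfrak h)$. By (3.2),
$$\int_R^\infty|\mathcal R_\pm|\le C\|\xi\|\int_R^\infty\mu e^{1/2}+2\int\|GQ_{\bar\zeta}\eta\|_R\big(\|GQ_\zeta w\|_R+\|GQ_\zeta w'\|_R\big)\,d\mathfrak n .$$
By Lemmas 3 and 4 and dominated convergence, this tends to zero as $R\to\infty$ in two senses:

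* **(i)** uniformly for $\|\xi\|\le1$, when $u$ is fixed;
* **(ii)** uniformly for $\|u\|_{\mathcal X_\lambda}\le1$, when $\xi$ is fixed.

Since $g\in B\subset L^1$, (i) shows that $\xi_\pm(u)=\lim_{s\to\infty}(U^\pm)^*v_\pm$ exists in norm. By Lemma 3,
$$w\equiv\chi(P)^2w=(2\pi)^{-1/2}b_2(P)(v_++v_-)\equiv Y^+\xi_+(u)+Y^-\xi_-(u).$$

By Green's formula, the left side of (4.3) is the limit of $-\frac12(\langle w_1,w_2'\rangle-\langle w_1',w_2\rangle)$. Apply $\operatorname{Av}_R$. By Lemma 3, inserting $\chi(P)^2$ in both inner products does not change the limit. The expression then equals $(2\pi i)^{-1}(\langle v_{1,+},v_{2,+}\rangle-\langle v_{1,-},v_{2,-}\rangle)$, which proves (4.3). ∎

For $\phi\in\mathcal E_\lambda$, (4.3) gives $\|\xi_+(\phi)\|=\|\xi_-(\phi)\|$. With Lemma 2 this yields
$$\phi\in\mathcal E_\lambda,\quad\xi_-(\phi)=0\quad\Longrightarrow\quad\phi=0. \tag{4.5}$$

### 4.2. Limits of resolvents are outgoing

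**Lemma 6.** *Let $\lambda_j\to\lambda$ in $I$, $0<\epsilon_j\to0$, and $\psi_j\to\psi$ in $\mathcal B$. Suppose $u_j=(H-\lambda_j-i\epsilon_j)^{-1}\psi_j$ is bounded in $\mathcal B^*$. Then a subsequence converges, in $H^2_{\rm loc}$ and weak-$*$, to some $u\in\mathcal X_\lambda$ with $(H-\lambda)u=\psi$ and $\xi_-(u)=0$.*

*Proof.* Local elliptic estimates and compactness give everything except $\xi_-(u)=0$. After the cutoff, $w_j''+(P_j+i\epsilon_j\rho)w_j=\tilde g_j$, where $\tilde g_j$ converges in $B$ along the subsequence. We suppress $j$ for the moment.

Choose a smooth nonincreasing $f$, equal to $1$ on $(-\infty,-\frac12\sqrt{c_0}]$ and to $0$ on $[-\frac14\sqrt{c_0},\infty)$, such that $ff'=-f_1^2$ with real $f_1\in C_c^\infty$. For a function $b$, the commutator $[b,f(D)]$ has kernel
$$\frac{b(s)-b(t)}{s-t}\,k_f(s-t), \tag{4.6}$$
where the Schwartz function $k_f$ is the convolution kernel of $if'(D)$.

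Put $y=f(D)w$, $v=\Lambda^{1/2}w$ and $J=\operatorname{Im}\langle y,y'\rangle$. For $s>T_0$,
$$J'=-\epsilon\rho\|y\|^2+\operatorname{Im}\langle y,h\rangle-\operatorname{Im}\langle f(D)v,[s^{-2},f(D)]v\rangle, \tag{4.7}$$
where $h=f(D)\tilde g+[n+i\epsilon\rho,f(D)]w$. By (4.6) and $\mu\ge s^{-2}$, the kernel of this last commutator is $O(\mu(s/2)\langle s-t\rangle^{-N})$ for large $s$ and every $N$. Hence $\|1_{s\ge R}h\|_B\to0$ uniformly in $j$.

Again by (4.6), $[s^{-2},f(D)]=-2is^{-3}f'(D)$ up to an operator with kernel $O(s^{-4}\langle s-t\rangle^{-N})$. Let $\Theta(s)=\int_0^{s/R}\theta^2$ and $b=\Theta s^{-3}$. Then
$$f(D)bf'(D)=-f_1(D)bf_1(D)+[f(D),b]f'(D)+[f_1(D),b]f_1(D).$$
The first term is nonpositive. Moreover $|b'|\le CR^{-1/2}\langle s\rangle^{-7/2}$, and $v/s$ is bounded in $B^*$ uniformly in $j$. So the integral of the last term of (4.7), with its sign, against $\Theta$ is at most $CR^{-1/2}$.

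For fixed $j$, Lemma 1(c) gives $Gw\in L^2$ and $y,y'\in B_0^*$. We may therefore integrate (4.7) against $\Theta$, with no contribution from infinity. Discarding the nonpositive term $-\epsilon\rho\|y\|^2$, we get
$$-\operatorname{Av}_RJ\le o(1)\qquad(R\to\infty),$$
uniformly in $j$. Since $w_j,w_j'$ converge in $\langle s\rangle L^2$, this inequality passes to the limit function $w$.

For the limit function, put $\theta_R=\theta(\cdot/R)$. By (4.6), $\theta_Ry-f(D)\theta_Rw$ has $H^1(\mathbb R;\mathfrak h)$ norm $O(R^{-1/4})$. The support of $f$ then gives
$$-\operatorname{Av}_RJ=-R^{-1}\langle\theta_Ry,D\theta_Ry\rangle_{L^2}\ge\tfrac14\sqrt{c_0}\operatorname{Av}_R\|y\|^2-o(1).$$
Thus $f(D)w\equiv0$. Since $f_-f=f_-$, (4.1) gives $\xi_-(u)=0$. ∎

### 4.3. Conclusion of the proof

**Part 1.** We claim that $(H-\lambda-i\epsilon)^{-1}:\mathcal B\to\mathcal B^*$ is uniformly bounded for $\lambda\in I$ and $0<\epsilon\le1$. Otherwise there are sequences as in Lemma 6 with $\|u_j\|_{\mathcal B^*}=1$ and $\psi_j\to0$. Their limit vanishes by (4.5), contradicting Lemma 1(c).

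Lemma 6 and (4.5) now show that $(H-z)^{-1}\psi$ converges as $z\to\lambda$ in the upper half-plane. The limit $\mathsf R^+\psi$ is the unique solution of $(H-\lambda)u=\psi$ in $\mathcal X_\lambda$ with $\xi_-(u)=0$. Since $z$ may approach $\lambda$ arbitrarily, the limit is continuous in $\lambda$, both weak-$*$ and in $H^2_{\rm loc}$. Complex conjugation gives the corresponding statements for $\mathsf R^-$, with $\xi_+(\mathsf R^-\psi)=0$.

**Parts 2 and 3.** Define $F^\pm\psi=\pm(2\pi i)^{-1}\xi_\pm(\mathsf R^\pm\psi)$. These operators are bounded and unique by (4.2). Formula (4.3) gives
$$(F^\pm)^*F^\pm=\frac{\mathsf R^+-\mathsf R^-}{2\pi i},\qquad\phi=(F^\pm)^*\xi_\pm(\phi)\quad(\phi\in\mathcal E_\lambda). \tag{4.8}$$

We next show that $F^+$ has dense range. Let $\xi\perp\operatorname{Ran}F^+$ and $\eta=U^+\xi$. For $u=\mathsf R^+\psi$ we then have $\langle\eta,v_+\rangle\to0$. Let $\Theta_R$ increase smoothly from $0$ to $1$ on $[R,R+1]$. Integrating (4.4) against $\Theta_R$ and using (ii), we obtain
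$$\Big|\int\Theta_R'\langle\eta,v_+\rangle-i\sqrt{\pi/2}\int\langle\Theta_Rb_2(P)\eta,g\rangle\Big|\le o(1)\|\psi\|_{\mathcal B},$$
where $o(1)$ does not depend on $\psi$.

Integrate by parts in the term containing $w'$. The first integral becomes $\langle\varphi_R,u\rangle=\langle\mathsf R^-\varphi_R,\psi\rangle$, for a compactly supported $\varphi_R\in L^2$ independent of $\psi$. The second integral is a fixed nonzero multiple of $\langle u_R,\psi\rangle$, where $u_R\equiv\Phi_\lambda^+\xi$. By duality, for some constant $c\ne0$,
$$\mathsf R^-\varphi_R-c\,\Phi_\lambda^+\xi\to0\quad\text{in }\mathcal B^*/\mathcal B_0^* .$$
Since $\xi_+(\mathsf R^-\varphi_R)=0$, (4.2) forces $\xi=0$. By conjugation, $F^-$ also has dense range.

For $\psi\in\mathcal B$, (4.8) shows that $\phi=(F^\pm)^*F^\pm\psi$ belongs to $\mathcal E_\lambda$ and has data $\xi_\pm(\phi)=F^\pm\psi$. By density and (4.2), $(F^\pm)^*$ maps $\mathfrak h$ into $\mathcal E_\lambda$ and $\xi_\pm\circ(F^\pm)^*=1$. Together with (4.8), this shows that $(F^\pm)^*:\mathfrak h\to\mathcal E_\lambda$ is an isomorphism with inverse $\xi_\pm$.

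By the closed range theorem, $F^\pm$ is surjective. The map $\mathsf S=\xi_+\circ(F^-)^*$ is bijective, is isometric by (4.3), and satisfies $\mathsf SF^-=F^+$.

**Part 4.** The function $\lambda\mapsto F^\pm(\lambda)\psi$ is Borel. Indeed, on $I$ it is a constant multiple of the pointwise limit, as $s\to\infty$, of the continuous functions $\lambda\mapsto (U^\pm)^*v_\pm(s)$.

By Part 1, Stone's formula and (4.8),
$$\langle\psi_1,\varphi(H)\psi_2\rangle=\int_{\mathcal J}\varphi(\lambda)\langle F^\pm(\lambda)\psi_1,F^\pm(\lambda)\psi_2\rangle\,d\lambda$$
for bounded Borel $\varphi$ vanishing outside $\mathcal J$. Thus $\varphi(H)\psi\mapsto\varphi F^\pm(\cdot)\psi$ extends to an isometry that intertwines $H$ with multiplication by $\lambda$.

Let $\Xi$ be orthogonal to its range. For almost every $\lambda$, the vector $\Xi(\lambda)$ is orthogonal to $F^\pm(\lambda)\psi$ for all $\psi$ in a countable dense subset of $\mathcal B$. Hence $\Xi=0$. ∎

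## 5. Proof of Theorem B

**Lemma 7.** *Suppose $n\to k^2$ uniformly, with $k>0$ constant, and let $u\in\mathcal X_\lambda$. Then $\xi_-(u)=0$ if and only if $w'\equiv ikw$. In that case $2\pi k\operatorname{Av}_R\|w\|^2\to\|\xi_+(u)\|^2$.*

*Proof.* We have $|P-k^2|\le3\|n-k^2\|_\infty+s^{-2}\Lambda$ and $Gw\in L^2$. Thus $\operatorname{Av}_R\langle w,|P-k^2|w\rangle\to0$. It follows that $\varphi(P)w\equiv\varphi(k^2)w$ for every bounded Lipschitz $\varphi$. In particular,
$$v_-\equiv i\sqrt{\pi/2}\;b_2(P)(w'-ikw).$$
This proves the "if" part.

Conversely, suppose $v_-\equiv0$. Pairing the last relation with $w$ gives $\operatorname{Av}_R\langle w,w'-ikw\rangle\to0$. Averaging the identity
$$(\operatorname{Re}\langle w,w'\rangle)'=\|w'\|^2-\langle w,Pw\rangle+\operatorname{Re}\langle w,Ww+g\rangle$$
gives $\operatorname{Av}_R(\|w'\|^2-k^2\|w\|^2)\to0$. Together these give $\operatorname{Av}_R\|w'-ikw\|^2\to0$. Finally, in this case $v_+\equiv\sqrt{2\pi k}\,w$, which proves the last claim. ∎

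Let $L_j$ be the rotation vector fields, normalized so that $\Lambda=-\sum L_j^2$ and $\nabla f\cdot\nabla g=\sum L_jf\,L_jg$. Let $A_\delta$ be the mollifier on $\mathbb S$ with kernel $c_\delta a_0(|\omega-\omega'|^2/\delta^2)$. Here $0\le a_0\in C_c^\infty(\mathbb R)$, $a_0(0)>0$, and $c_\delta$ is chosen so that $A_\delta1=1$.

The operator $A_\delta$ commutes with each $L_j$. For $b\in C^1(\mathbb S)$, Friedrichs' lemma states that
$$\|[A_\delta,b]L_j\|_{\mathcal L(\mathfrak h)}\le C\|\nabla b\|_\infty,\qquad[A_\delta,b]L_j\to0\ \text{ strongly as }\delta\to0. \tag{5.1}$$
The bound follows by integrating by parts in the kernel and applying Schur's test. The convergence is clear on smooth functions and extends by density.

### 5.1. Part 1

Put $\tilde n=S'^2+s^{-2}|\nabla S|^2$. In the variable $s$, admissibility means that $S'>0$ and
$$|S''|+s^{-1}|\nabla S'|+s^{-2}|\nabla^2S|+|\tilde n-n|\le\nu(s) \tag{5.2}$$
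for a Dini function $\nu\ge s^{-2}$. On the sphere, $\|\nabla S\|_\infty\le C\|\nabla^2S\|_\infty\le Cs^2\nu=o(s)$. Also $S'$ converges uniformly and $\nabla S'\to0$. Hence $S'\to k$ and $n\to k^2$ uniformly.

Use the coordinates $(t,\omega)$, $t=S(s,\omega)$, near infinity. This $C^2$ change of variables preserves $B,B^*,B^*_0$. If $y(s,\omega)=\tilde y(t,\omega)$, then
$$y''+Py=\tilde n\,\mathcal L\tilde y+(S''-s^{-2}\Lambda S)\tilde y_t+(n-\tilde n)\tilde y, \tag{5.3}$$
where
$$\mathcal L=\partial_t^2+1+\sum_j(2X_jL_j\partial_t+mL_j^2),\qquad m=(s^2\tilde n)^{-1},\quad X_j=mL_jS .$$
In $\mathcal L$ the fields $L_j$ act at fixed $t$, while the coefficient $L_jS$ is computed at fixed $s$.

The angular gradient at fixed $t$ is $\tilde\nabla=\nabla-(\nabla S/S')\partial_s$. By (5.2), $\tilde n'=O(\nu)$ and $\nabla\tilde n=O(s\nu)$. Hence, for a Dini function $\nu_1(t)$,
$$|m|+t|\tilde\nabla m|+|X_j|+|\tilde\nabla X_j|\le\nu_1(t). \tag{5.4}$$

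Let $\xi\in\mathfrak h$. By Theorem A(2), there is $u\in\mathcal X_\lambda$ with $u\equiv\Phi_\lambda^+\xi$. Cut it off to large $t$. By (5.3) and Lemmas 1 and 7,
$$\mathcal L\tilde w\in B,\qquad\tilde w,\ \tilde w_t,\ t^{-1}\tilde\nabla\tilde w\in B^*,\qquad\tilde w_t\equiv i\tilde w .$$
We have
$$[A_\delta,\mathcal L]\tilde w=\sum_j\big(2[A_\delta,X_j]L_j\tilde w_t+[A_\delta,m]L_j(L_j\tilde w)\big).$$
By (5.1) and (5.4), its norm in $\mathfrak h$ is at most $C\nu_1(\|\tilde w_t\|+t^{-1}\|\tilde\nabla\tilde w\|)$, and it tends to zero for almost every $t$. By dominated convergence,
$$[A_\delta,\mathcal L]\tilde w\to0\quad\text{in }B. \tag{5.5}$$

*The high angular frequencies are small.* Put $\tilde y_\delta=(1-A_\delta)\tilde w$, and let $y_\delta$ be the same function in the coordinates $(s,\omega)$. By (5.3), (5.5) and dominated convergence, $g_\delta=y_\delta''+Py_\delta\to0$ in $B$. The functions $y_\delta$ are bounded in $B^*$, vanish for small $s$, and satisfy $y_\delta'\equiv iky_\delta$. Since $(\operatorname{Im}\langle y_\delta,y_\delta'\rangle)'=\operatorname{Im}\langle y_\delta,g_\delta\rangle$,
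$$k\limsup_{R\to\infty}\operatorname{Av}_R\|y_\delta\|^2\le\int\|y_\delta\|\|g_\delta\|\longrightarrow0\qquad(\delta\to0).$$
Thus $A_\delta\tilde w\to\tilde w$ in $B^*/B_0^*$.

*The low angular frequencies have scalar asymptotics.* For fixed $\delta$, the operators $L_jA_\delta$ and $L_j^2A_\delta$ are bounded. Since $\mathcal LA_\delta\tilde w\in B$, (5.4) gives
$$(\partial_t^2+1)A_\delta\tilde w\in B\subset L^1.$$
Variation of constants gives $A_\delta\tilde w=e^{it}\xi_\delta^++e^{-it}\xi_\delta^-+o(1)$, with the corresponding formula for the derivative. The relation $\tilde w_t\equiv i\tilde w$ forces $\xi_\delta^-=0$.

The subspace $e^{it}\mathfrak h$ is closed in $B^*/B_0^*$. Hence $u\equiv\Phi_S^+\Omega^+\xi$ for a unique $\Omega^+\xi\in\mathfrak h$. By Lemma 7, $\Omega^+$ is a linear isometry.

If $\tilde\xi\in C^\infty(\mathbb S)$, then (5.3) and (5.4) show that $\Phi_S^+\tilde\xi\in\mathcal X_\lambda$. Its incoming datum vanishes by Lemma 7, so $\tilde\xi\in\operatorname{Ran}\Omega^+$. Therefore $\Omega^+$ is unitary. Complex conjugation gives $\Omega^-$.

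### 5.2. Part 2

Replace $F^\pm$ by $F_S^\pm=\Omega^\pm F^\pm$. The fixed-energy assertions follow at once. For smooth $\xi$, (4.3) gives
$$\langle\xi,F_S^\pm(\lambda)\psi\rangle=\langle\Phi_{S_\lambda}^\pm\xi,\psi\rangle-\langle(H-\lambda)\Phi_{S_\lambda}^\pm\xi,\mathsf R^\pm(\lambda)\psi\rangle .$$
The function $(H-\lambda)\Phi^\pm_{S_\lambda}\xi$ is continuous in $\lambda$ with values in $\mathcal B$, by dominated convergence. So $F_S^\pm(\lambda)\psi$ is weakly continuous. Its norm is continuous by (4.8), and hence it is continuous.

Strong continuity of $\mathsf S$ follows from $F_S^+=\mathsf SF_S^-$, unitarity, and the surjectivity of $F_S^-$. The proof of Theorem A(4) applies unchanged.

### 5.3. Part 3

For large $r$, mollify $r^{-\alpha}V$ over dilations and rotations at scale $r^{-3}$. This preserves the hypotheses, with another Dini function. It changes $V$ by $O(r^{\alpha-3})$, which does not affect admissibility. We may therefore assume that $n$ is smooth and $|\nabla n|+|\nabla^2n|\le s\mu$.

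For large $T$, solve
$$S'=\sqrt{n-s^{-2}|\nabla S|^2},\qquad S(T,\cdot)=0$$
by characteristics. The smooth solution continues as long as $\nabla^2S$ stays bounded and $S'$ stays away from zero.

Put $N(s)=\max_{i,j}\|L_iL_jS(s,\cdot)\|_\infty$, so that $|\nabla S|+|\nabla^2S|\le CN$. As long as $N/s$ is below a small constant, $S'^2\ge c_0$. Let $Z=\partial_s+s^{-2}S'^{-1}\nabla S\cdot\nabla$. Since the $L_j$ are Killing fields, differentiating the equation gives
$$2S'Z(L_jS)=L_jn,$$
$$2S'Z(L_iL_jS)=L_iL_jn-2(L_iS')(L_jS')-2s^{-2}\nabla L_iS\cdot\nabla L_jS .$$
The first identity gives $|\nabla S'|\le C(s\mu+s^{-2}N^2)$. Integrating the second along $Z$ then gives
$$N(s)\le C_1\int_T^s\big(t\mu(t)+t^{-2}N(t)^2\big)\,dt,$$
with $C_1$ independent of $T$.

Set $N_0(s)=1+\int_T^st\mu(t)\,dt$ and $\varepsilon_T=T^{-1}+\int_T^\infty\mu$. Then
$$N_0(s)\le\varepsilon_Ts,\qquad\int_T^\infty s^{-2}N_0\,ds=\varepsilon_T .$$
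If $N\le2C_1N_0$ on $[T,s]$, it follows that $N(s)\le C_1(1+4C_1^2\varepsilon_T)N_0(s)$. For large $T$ this strictly improves the assumed bound. The solution is therefore global, with $N\le2C_1N_0$.

Since $N_0$ is increasing and $s^{-2}N_0$ is integrable, $s^{-2}N_0$ is dominated by a Dini function. Finally,
$$2S'S''=n'+2s^{-3}|\nabla S|^2-2s^{-2}\nabla S\cdot\nabla S'=O(\mu+s^{-2}N_0).$$
Thus (5.2) holds.

The required size of $T$ is locally bounded in $\lambda$, so we can choose $T=T(\lambda)$ continuously on $\mathcal J$. Continuous dependence of the characteristics gives a continuous family. ∎

## 6. Proof of Theorem C

**Part 1.** For $0\le\kappa\le2$, the mollifier satisfies the standard estimates
$$\|h-A_\delta h\|_\infty\le C\delta^\kappa\|h\|_{C^\kappa},\quad\|\nabla^2A_\delta h\|_\infty\le C\delta^{\kappa-2}\|h\|_{C^\kappa},\quad\|\delta\partial_\delta A_\delta h\|_\infty\le C\|h\|_\infty .$$
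For $\kappa>1$, the first uses the rotational symmetry of the kernel, which cancels the linear Taylor term.

For $r\ge1$ take $\delta=r^{-\beta/2}$ and
$$V=-\tfrac12r^\alpha+A_\delta p,\qquad q=p-A_\delta p .$$
Then
$$r^{-\alpha/2}|q|+r^{-1-\alpha}|\nabla_\omega^2V|\le Cr^{-1-(\gamma_\kappa-\gamma)},\qquad|\partial_r(r^{-\alpha}V)|\le Cr^{-1-(\alpha-\gamma)} .$$
Since $\gamma<\gamma_\kappa\le\alpha$, both bounds are Dini functions.

**Part 2.** Let $\vartheta$ be the distance from a fixed point $\omega_0\in\mathbb S$ in the metric of Section 2. Let $\chi_0\in C_c^\infty(-1,1)$ be real and equal to $1$ near $0$. Put $\delta=s^{-1/2}\log s$ and
$$p=\tfrac12r^\alpha\vartheta^2\chi_0(\vartheta/\delta),$$
smoothly cut off to large $r$. Then
$$\|p(r\,\cdot)\|_{C^\kappa}\le Cr^\alpha\delta^{2-\kappa}\le Cr^{\gamma_\kappa}(\log r)^{2-\kappa},\qquad r|\partial_rp|\le Cr^{\gamma_0}(\log r)^2 .$$
So (1.1) holds whenever $\gamma>\gamma_\kappa$. Hypothesis (H) holds with $V=-\frac12r^\alpha+p$ and $q=0$.

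Fix $\lambda$ and put $k_1(s)=\sqrt{1+\lambda\rho(s)}$ for large $s$. Then $n=k_1^2-\vartheta^2\chi_0(\vartheta/\delta)\to1$ uniformly. Let $\tau=e^{2\pi i/3}$, so that $\tau^2+\tau+1=0$. Define
$$w=\chi_0(\vartheta)\,s^{-(d-1)\tau/2}\exp\Big(i\int^sk_1+\frac i2\tau s\vartheta^2\Big),$$
again cut off to large $s$. Near $\omega_0$,
$$|w|=s^{(d-1)/4}e^{-\sqrt3\,s\vartheta^2/4}.$$
Hence $\|w(s)\|$ tends to a positive constant, and $\|\vartheta^jw\|=O(s^{-j/2})$.

Where either angular cutoff differs from $1$, the function $w$ and its derivatives are $O(s^{-N})$ for every $N$. Elsewhere, use $|\nabla\vartheta|=1$ and $-\Lambda(\vartheta^2/2)=d-1+O(\vartheta^2)$ to compute
$$\frac{w''+Pw}{w}=(1-k_1)\,\tau\Big(\vartheta^2+\frac{i(d-1)}s\Big)+O\big(\vartheta^4+s^{-1}\vartheta^2+s^{-2}+|k_1'|\big).$$
Since $|1-k_1|+s|k_1'|=O(s^{-\alpha/\beta})$ and $0<\alpha/\beta\le1$, we get $\|w''+Pw\|=O(s^{-1-\alpha/\beta})$. Thus the corresponding function $u$ belongs to $\mathcal X_\lambda$.

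Also $w'\equiv iw$. By Lemma 7 and (4.5), $u=\mathsf R^+(\lambda)\psi$ with $\psi=(H-\lambda)u\in\mathcal B$.

Suppose $u\equiv\Phi_S^+\xi$ for some real measurable $S$ and $\xi\in\mathfrak h$. Taking absolute values gives $|w|\equiv(2\pi)^{-1/2}|\xi|$. Outside any neighbourhood of $\omega_0$, $w$ tends to zero uniformly. Hence $\xi=0$ almost everywhere, and so $w\equiv0$. This contradicts $\lim\|w(s)\|>0$. ∎
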